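\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Stable Self-tuning Solution of Cosmological Constant\\ in RS-II Model with $Z(\phi)H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The RS-II model with a $1/H^2$ term has nonsingular flat solutions for a finite range of brane tensions, but it also has de Sitter solutions and it is unstable. We replace $1/H^2$ by the ordinary kinetic term $Z(\phi)H^2$, where $\phi$ is a canonical massive scalar and $Z$ vanishes at the minimum of its potential. The Goldstone boson dual to $H$ is given a linear potential on the brane. For an open set of couplings we show that a nonsingular flat solution with finite 4D Planck mass exists for every real brane tension, and that no de Sitter or anti de Sitter solution has both of these properties. The flat solution has no ghost, tachyon or massless scalar, and it gives Einstein gravity at long distances. For $Z=\phi^6$ we find solutions in closed form, with the same warp factor as in the $1/H^2$ model. The analysis is classical, and dynamical relaxation to the flat solution is not established.
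\end{abstract}

\section{Introduction}

The vacuum energy of the observable sector receives contributions many orders of magnitude above the observed cosmological constant (c.c.). In 4D, with finitely many constant fields, cancelling them requires a fine-tuning \cite{weinberg}. The Randall-Sundrum II (RS-II) model \cite{rs2} lets the vacuum energy curve a fifth dimension. But its brane is flat only if the tension $\Lambda_1$ and the bulk c.c.\ $\Lambda_b$ obey $\Lambda_1=6k$, where $k=\sqrt{-\Lambda_b/6}$. We set the 5D fundamental scale to one.

A self-tuning model replaces this relation by a condition on an integration constant. A satisfactory model should have a nonsingular bulk and a finite 4D Planck mass. It should also prefer flat space to curved space, and the flat solution should be stable. The model of Kim, Kyae and Lee \cite{kkl}, reviewed by Kim in Ref.~\cite{kim}, meets the first two requirements. To our knowledge no earlier covariant 5D model has been shown to meet all four.

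Here we give such a model. It has only two-derivative terms, all kinetic terms have the usual sign, and the brane tension is unrestricted. The results are the statements (i)--(vi) of Sec.~3.

\section{Self-tuning solutions}

\subsection{Weak version}

In the weak version, called the old version in Ref.~\cite{kim}, a flat solution exists for a range of tensions and curved solutions may accompany it. With a canonical bulk scalar such solutions have a singularity \cite{kachru}, and curing it restores the fine-tuning \cite{nilles}. Cs\'aki et al.\ \cite{csaki} extended this conclusion to a general potential, and speculated that additional fields might help.

Refs.~\cite{kkl,kim} avoid the singularity with the Lagrangian $2\cdot4!/H^2$, where $H^2=H_{MNPQ}H^{MNPQ}$ and $H$ is the field strength of a three-form. The warp factor is
\begin{equation}
\beta\propto[\cosh(4k|y|+c)]^{-1/4},\qquad \tanh c=\Lambda_1/6k .\label{kkl}
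\end{equation}
This needs $|\Lambda_1|<6k$. De Sitter solutions exist too, and flat space is selected by Hawking's probability argument \cite{hawking}. Moreover, the solution has tachyonic Kaluza-Klein (KK) modes \cite{fnz}. F\"orste, Kim and Lee \cite{fkl} then showed that self-tuning solutions have ghosts or tachyons for any continuous Lagrangian $K(H^2)$.

Regular flat solutions obeying the null energy condition are known for nonlinear bulk fluids, specified by an equation of state \cite{ack}. Holographic self-tuning \cite{ckn,relaxion} can be stable, but it keeps a bulk region of infinite volume and has no massless graviton.

\subsection{Strong version}

In the strong version flat space is the only acceptable maximally symmetric solution. The first attempts \cite{kachru} were singular. Lacombe and Mukohyama \cite{lm} obtained a nonsingular model with a cuscuton field. Its equations leave the warp factor undetermined, and its full stability was left open. The recent mechanism of Khoury, Muntz and Padilla \cite{kmp} cancels the vacuum energy by a global constraint, at the price of a preferred foliation of the 5D space.

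Our bulk action is of the axion-dilaton type studied by Hamada et al.\ \cite{hknw,relaxion}. They observed that a running axion makes an infrared AdS region singular unless its kinetic function diverges there, and they went on to flows with a mildly singular end. We take up the case of a divergent kinetic function.

\section{The self-tuning solution with $Z(\phi)H^2$}

We work on the orbifold $y\simeq-y$, with the action
\begin{align}
S={}&\int d^4x\,dy\sqrt{-g}\left(\frac12R-\frac12(\partial\phi)^2-V(\phi)-\frac{Z(\phi)}{2\cdot4!}H^2-j^M\partial_Ma\right)\nonumber\\
&-\int_{y=0}d^4x\sqrt{-h}\;\Lambda,\qquad\qquad \Lambda=\Lambda_1+\kappa a-\gamma\phi .\label{action}
\end{align}
Here $j^M=\epsilon^{MNPQR}H_{NPQR}/4!$, so that $H^2=-4!\,j_Mj^M$, and $h_{\mu\nu}$ is the induced metric. The fields $\phi$ and $a$ are even in $y$. Varying $a$ gives $dH=0$ in the bulk, so $H$ is a three-form field strength. Varying $H$ gives $Zj_M=\partial_Ma$, so $a$ is the dual Goldstone boson, with kinetic term $-(\partial a)^2/2Z$. Brane matter couples only to $h_{\mu\nu}$, and its vacuum energy is included in $\Lambda_1$.

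We take $\kappa,\gamma>0$. The linear potential for $a$ follows Abbott \cite{abbott}. It ties the flux to the volume form of the brane, as in the Henneaux-Teitelboim action \cite{ht}. The term $\gamma\phi$ is a source of the Goldberger-Wise type \cite{gw}.

The functions $V$ and $Z$ are smooth and even, with
\begin{equation}
V=-6k^2+\tfrac12m^2\phi^2+O(\phi^4),\qquad Z=\phi^pz(\phi),\qquad m^2>\frac{32p}{(p-2)^2}k^2,\label{class}
\end{equation}
where $k>0$, $z>0$, and $p\ge4$ is even. Otherwise they are arbitrary. If $\omega>0$ is defined by $\omega(\omega+4k)=m^2$, the inequality reads
\begin{equation}
\nu\equiv(p-2)\omega-8k>0 .\label{nu}
\end{equation}
For example, $Z=\phi^6$ with any $m^2>2|\Lambda_b|$ is allowed.

The maximally symmetric ansatz is
\begin{equation}
ds^2=\beta(y)^2\bar g_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \bar R_{\mu\nu}=3\lambda\bar g_{\mu\nu},\qquad\beta(0)=1,
\end{equation}
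with $\phi$, $a$ and $j\equiv j^y$ functions of $y$, and $j^\mu=0$. A prime denotes $d/dy$, and a subscript $\phi$ or $a$ denotes a derivative with respect to that field. With
\[
w=-\beta'/\beta,\qquad \sigma^2=\phi'^2+Zj^2,
\]
the equations for $y>0$ are
\begin{align}
(55):&\quad 6w^2=6\lambda\beta^{-2}+\tfrac12\sigma^2-V,\label{e55}\\
(55),(\mu\nu):&\quad 3w'=3\lambda\beta^{-2}+\sigma^2,\label{emn}\\
(\phi):&\quad \phi''-4w\phi'=V_\phi-\tfrac12Z_\phi j^2,\label{ephi}\\
(a),(H):&\quad j'=4wj,\qquad a'=Zj .\label{eH}
\end{align}
Eqs.~(\ref{ephi}) and (\ref{eH}) imply
\begin{equation}
\left(\tfrac12\sigma^2-V\right)'=4w\sigma^2,\label{energy}
\end{equation}
so Eq.~(\ref{emn}) follows from the other equations where $w\neq0$. The boundary conditions at $y=0^+$ are
\begin{equation}
2\phi'=-\gamma,\qquad 2j=\kappa,\qquad 6w=\Lambda_1+\kappa a-\gamma\phi .\label{bc}
\end{equation}

\subsection{Flat space solution}

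Set $\lambda=0$, and introduce $u=-\phi'/\phi$ and $v=Zj^2/\phi^2$. The bulk equations become
\begin{align}
\phi'&=-u\phi,\nonumber\\
v'&=v\left[8w-u\left(\phi Z_\phi/Z-2\right)\right],\label{system}\\
u'&=u^2+4wu-V_\phi/\phi+\tfrac12v\,\phi Z_\phi/Z,\nonumber
\end{align}
with $w=[\phi^2(u^2+v)/12-V/6]^{1/2}$. Both $V_\phi/\phi$ and $\phi Z_\phi/Z$ are smooth at $\phi=0$, where they equal $m^2$ and $p$. Hence the system is smooth near its fixed point $(\phi,v,u)=(0,0,\omega)$. The linearization there is triangular, with eigenvalues
\begin{equation}
-\omega,\qquad-\nu,\qquad2\omega+4k .
\end{equation}
By Eq.~(\ref{nu}), two of these are negative. This is the essential point: a single scalar would give one decaying direction, and here the flux gives a second.

By the stable manifold theorem, the trajectories that stay near the fixed point form a smooth surface $u=U(\phi,v)$ with $U(0,0)=\omega$. They converge to the fixed point exponentially. The planes $\phi=0$ and $v=0$ are invariant, so positive initial values $\phi_0,v_0$ stay positive. On this surface the first two conditions in Eq.~(\ref{bc}) are
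\begin{equation}
\gamma=2\phi_0\,U(\phi_0,v_0),\qquad
\kappa^2\gamma^{p-2}=\frac{4v_0\,[2U(\phi_0,v_0)]^{p-2}}{z(\phi_0)} .\label{map}
\end{equation}
The right-hand sides define a map of $(\phi_0,v_0)$ that preserves the sign of each variable and has a positive diagonal Jacobian at the origin. By the inverse function theorem there is an $\varepsilon>0$, depending only on $V$ and $Z$, such that Eq.~(\ref{map}) has a unique small positive solution whenever
\begin{equation}
0<\gamma<\varepsilon,\qquad0<\kappa^2\gamma^{p-2}<\varepsilon .\label{open}
\end{equation}
The last condition in Eq.~(\ref{bc}) then fixes the integration constant of $a$,
\begin{equation}
a(0)=\frac{6w(0)+\gamma\phi_0-\Lambda_1}{\kappa}.\label{uic}
\end{equation}
We have therefore shown the following for all couplings obeying Eqs.~(\ref{class}) and (\ref{open}).

\medskip
\noindent{\bf (i) The bulk is nonsingular.} The solution extends to $y=\infty$, with $w\to k$ and $w'\to0$. The curvature is bounded and tends to that of AdS$_5$. The flux $j$ grows as $\beta^{-4}$, as it does in the $1/H^2$ model, but its energy density $Zj^2/2=v\phi^2/2$ tends to zero. The field $a$ has a finite limit $a_\infty$.

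\medskip
\noindent{\bf (ii) The 4D Planck mass is finite.} Since $\beta\sim e^{-ky}$, we have
\[
M_4^2=2\int_0^\infty\beta^2dy<\infty .
\]

\noindent{\bf (iii) Every tension is self-tuned.} Eq.~(\ref{uic}) can be solved for any real $\Lambda_1$. The geometry and $M_4$ do not depend on $\Lambda_1$. The remaining couplings, including $\Lambda_b$, are restricted only by inequalities.

\medskip
Absorbing $\Lambda_1$ by a shift of a scalar is the idea of Ref.~\cite{kachru}. What is new is that the other boundary conditions can be met without a singularity and without a relation among the couplings.

There are also solutions in closed form. Take
\begin{equation}
V=-6k^2+16k^2\phi^2,\qquad Z=\phi^6,\label{poly}
\end{equation}
for which $\omega=4k$ and $\nu=8k$. With $t=4ky+c$ and $c>0$, put
\begin{equation}
\beta=\left(\frac{\cosh c}{\cosh t}\right)^{1/4},\qquad
\phi=\frac{\sqrt3}{2}\sech t,\qquad j=\frac{16k}{3}\cosh t .\label{exact}
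\end{equation}
Then $w=k\tanh t$, $\phi'^2=12k^2\sech^2t\,\tanh^2t$ and $Zj^2=12k^2\sech^4t$. Thus $\sigma^2=12k^2\sech^2t$, and Eqs.~(\ref{e55}) and (\ref{emn}) hold. Both sides of Eq.~(\ref{ephi}) equal $k^2\phi\,(32-48\sech^2t)$. The boundary conditions give
\begin{equation}
\gamma=4\sqrt3\,k\,\frac{\tanh c}{\cosh c},\qquad\kappa=\frac{32k}{3}\cosh c,\label{exactbc}
\end{equation}
together with Eq.~(\ref{uic}). The warp factor is exactly that of Eq.~(\ref{kkl}). The relation between $\gamma$ and $\kappa$ implied by Eq.~(\ref{exactbc}) is needed only for the closed form, as shown at the end of Sec.~3.3.

With $r=(\sech t)^{1/4}$ and rescaled $x^\mu$, this metric is
\[
ds^2=r^2\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dr^2}{k^2r^2}+\frac{r^6dr^2}{k^2(1-r^8)} .
\]
The first two terms are AdS$_5$, on which $r$ is a linear function of the embedding coordinates. So the metric and $\phi\propto r^4$ continue analytically through the horizon $r=0$.

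\subsection{De Sitter and anti de Sitter space solutions}

The next statement holds for all $\kappa,\gamma>0$ and all $\Lambda_1$.

\medskip
\noindent{\bf (iv) Flat space is selected.} A maximally symmetric solution with bounded curvature and finite $M_4$ has $\lambda=0$.

\medskip
The eigenvalues of the Ricci tensor are $\frac23V$ and $\sigma^2+\frac23V$, so $V$ and $\sigma^2$ are bounded. Eq.~(\ref{e55}) then gives, for some constant $C$,
\begin{equation}
|\beta'^2-\lambda|\le C\beta^2 .\label{bound}
\end{equation}
The flux $j=\kappa/(2\beta^4)$ never vanishes. Since $j$ is odd under an orbifold reflection, the space cannot end at a second fixed point without a brane. If $\beta$ stayed above a positive constant, $w$ and $\phi'$ would be bounded, the solution would extend to $y=\infty$, and $M_4$ would diverge. Hence $\inf\beta=0$, and Eq.~(\ref{bound}) excludes $\lambda<0$.

Suppose $\lambda>0$. Once $\beta$ is decreasing and $C\beta^2<\lambda/2$, we have $\beta'\le-\sqrt{\lambda/2}$ from there on. So $\beta$ vanishes at a finite $y_h$, the de Sitter horizon, and $w\simeq1/(y_h-y)$ near it. Because $\phi'$ is bounded, $\phi$ has a limit at $y_h$. Because $Zj^2=\kappa^2Z/(4\beta^8)$ is bounded, this limit is a zero of $Z$. Thus $\phi(y_h)=0$.

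For $Z$ without zeros we would already have a contradiction; this is the known vanishing of the axion charge at a regular end point \cite{gkn}. To exclude $\phi(y_h)=0$, consider
\[
E=\tfrac12\sigma^2-V(\phi)+V(0).
\]
It is bounded, and by Eq.~(\ref{energy}) it increases near $y_h$. So it has a limit, which is also the limit of $\sigma^2/2$. This limit must be zero, since otherwise $\int E'dy=4\int w\sigma^2dy$ would diverge. Therefore $E\le0$ near $y_h$, and
\begin{equation}
\tfrac12\phi'^2\le V(\phi)-V(0)\le{\rm const}\cdot\phi^2 .
\end{equation}
With $\phi(y_h)=0$, Gr\"onwall's inequality gives $\phi=0$ near $y_h$. Eq.~(\ref{ephi}) is regular for $y<y_h$ and has the solution $\phi=0$, so by uniqueness $\phi$ vanishes everywhere. This contradicts $2\phi'(0)=-\gamma$, and (iv) follows.

No probability argument is needed to choose among nonsingular solutions with a massless graviton. Curved solutions with infinite $M_4$ are not excluded.

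\subsection{Stability and 4D gravity}

We now perturb the flat solution, including the metric and the brane conditions. We use the superpotential method \cite{fake}, with one change. Our $W$ reproduces $V$ only along the solution, and we keep the remainder.

Since $\phi>0$ on the solution, we may eliminate $H$. This leaves the fields $\Phi=(\phi,a)$ with the metric $d\phi^2+da^2/Z$, which defines the dot, the norm $|\cdot|$ and the gradient $\nabla$ below. Use coordinates in which the brane stays at $y=0$,
\[
ds^2=N^2dy^2+h_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy).
\]
Let $K$ and $\Sigma_{\mu\nu}$ be the trace and the traceless part of the extrinsic curvature, and let $\partial_\perp=N^{-1}(\partial_y-N^\mu\partial_\mu)$. For any function $W(\Phi)$, the combination $N\sqrt{-h}\,(KW+\partial_\perp W)$ equals $\partial_y(\sqrt{-h}\,W)$ up to a 4D divergence. Completing squares in the action of the two half-spaces therefore gives
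\begin{align}
S={}&\int_{y>0}d^4x\,dy\,N\sqrt{-h}\,\Big[R_4-\Sigma_{\mu\nu}\Sigma^{\mu\nu}+\tfrac34\left(K+\tfrac43W\right)^2-h^{\mu\nu}\partial_\mu\Phi\cdot\partial_\nu\Phi\nonumber\\
&\qquad-|\partial_\perp\Phi-\nabla W|^2-2\Delta\Big]-\int_{y=0}d^4x\sqrt{-h}\,(\Lambda-2W),\label{squares}
\end{align}
where $\Delta=V-\frac12W_\phi^2-\frac12ZW_a^2+\frac23W^2$.

The background $\phi(y)$ is monotonic. So $w$, $j$, $s\equiv-\phi'$ and the background value $\bar a$ of $a$ can be regarded as functions of $\phi$. They obey
\begin{equation}
3w_\phi=-\frac{s^2+Zj^2}{s},\qquad j_\phi=-\frac{4wj}{s},\qquad\bar a_\phi=-\frac{Zj}{s}.\label{flow}
\end{equation}
We choose
\begin{equation}
W=3w+j\alpha-\frac{2w}{Z}\alpha^2,\qquad\alpha=a-\bar a(\phi).
\end{equation}
Using Eq.~(\ref{flow}),
\[
W_\phi=-s-\frac{8wj}{s}\alpha-2\left(\frac wZ\right)_{\!\phi}\alpha^2,\qquad W_a=j-\frac{4w}{Z}\alpha .
\]
On the background, then, $\nabla W=\Phi'$ and $K+\frac43W=0$. In $\Delta$, the term of order $\alpha^0$ vanishes by Eq.~(\ref{e55}), and the term of order $\alpha$ is $(-8+4+4)wj\alpha=0$. Writing $\theta=Zj^2/s^2$, we obtain
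\begin{equation}
2\Delta={\cal D}\,\frac{\alpha^2}{Z}+O(\alpha^3),\qquad
{\cal D}=4w\left(\frac{sZ_\phi}{Z}-8w-16w\theta\right)+\frac43\left(s^2+2Zj^2\right).\label{D}
\end{equation}

On the brane, regard $\Lambda-2W$ as a function of $\phi$ and $\alpha$. Its $\phi$ derivative at $\alpha=0$ is $(\kappa-2j)\bar a_\phi-\gamma+2s$, and its $\alpha$ derivative is $\kappa-2j$. By Eq.~(\ref{bc}), these and $\Lambda-2W$ itself vanish on the background. The quadratic part is
\begin{align}
(\Lambda-2W)_2&=(s_\phi-4w\theta)\,\delta\phi^2+\frac{8wj}{s}\,\delta\phi\,\alpha+\frac{4w}{Z}\alpha^2\nonumber\\
&={\cal B}\,\delta\phi^2+4w\left(\frac{\alpha}{\sqrt Z}+\sqrt\theta\,\delta\phi\right)^2,\qquad{\cal B}=s_\phi-8w\theta .\label{B}
\end{align}

We will show that the solution is stable if
\begin{equation}
{\cal D}>0\ \text{ for }y\ge0,\qquad{\cal B}>0\ \text{ at }y=0 .\label{crit}
\end{equation}
First we check these conditions. We have $\theta=v/u^2$ and $sZ_\phi/Z=u\,\phi Z_\phi/Z$, and Eq.~(\ref{ephi}) gives
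\[
s_\phi=-4w+u^{-1}\left(V_\phi/\phi-\tfrac12v\,\phi Z_\phi/Z\right).
\]
So ${\cal D}$ and ${\cal B}$ are continuous in $(\phi,v,u)$. At the fixed point,
\[
{\cal D}=4k(p\omega-8k)>0,\qquad{\cal B}=\omega>0 .
\]
Hence Eq.~(\ref{crit}) holds throughout the range (\ref{open}), after decreasing $\varepsilon$ if necessary. For the closed form (\ref{exact}) we have $\theta=1/\sinh^2t$, $sZ_\phi/Z=24w$ and $s_\phi=4w(1-\theta)$. Thus
\begin{equation}
{\cal D}=64w^2(1-\theta)+\tfrac43(s^2+2Zj^2),\qquad{\cal B}=4w(1-3\theta),
\end{equation}
and Eq.~(\ref{crit}) holds for $\cosh c>2$.

Now decompose the perturbations at 4D momentum $q$ with $q^2\neq0$; massless particles will appear as poles. The reparametrizations of $x^\mu$ allow us to write
\[
h_{\mu\nu}=\beta^2e^{2\psi}(\eta_{\mu\nu}+t_{\mu\nu}),\qquad N=1+n,\qquad N^\mu=\partial^\mu b+N_T^\mu,
\]
where $t_{\mu\nu}$ is transverse and traceless and $N_T^\mu$ is transverse. The vector $N_T^\mu$ appears only in $\Sigma_{\mu\nu}\Sigma^{\mu\nu}$, and its equation sets it to zero. The tensor action is
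\begin{equation}
S_T=-\frac14\int d^4x\int_0^\infty dy\left[\beta^2(\partial_\rho t_{\mu\nu})^2+\beta^4(t'_{\mu\nu})^2\right].
\end{equation}
Its spectrum is nonnegative, and its only zero mode is $t'_{\mu\nu}=0$.

In the scalar sector, to first order,
\[
K+\tfrac43W=4{\cal C}-\Box b,\qquad{\cal C}=\psi'+wn+\tfrac13\Phi'\cdot\delta\Phi .
\]
After 4D integrations by parts, $\Sigma_{\mu\nu}\Sigma^{\mu\nu}=\frac34(\Box b)^2$. The two extrinsic curvature terms in Eq.~(\ref{squares}) therefore sum to $12{\cal C}^2-6{\cal C}\,\Box b$, and $b$ imposes ${\cal C}=0$. The $R_4$ term gives $6\beta^2\partial_\mu\psi\,\partial^\mu(\psi+n)$.

The remaining gauge freedom is $y\to y+\epsilon$ with $\epsilon=0$ on the brane. It changes $n+2\psi$ by $\beta^{-2}(\beta^2\epsilon)'$. We use it to make $n+2\psi$ equal to its average over $y$ with weight $\beta^2$, so that
\[
\psi=\zeta(x)+\chi(x,y),\qquad n=-2\chi .
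\]
The constraint and the action become
\begin{gather}
(\beta^2\chi)'=-\tfrac13\beta^2\,\Phi'\cdot\delta\Phi,\label{constraint}\\
S_S=\int\frac{d^4q}{(2\pi)^4}\left[3M_4^2q^2\zeta^2-q^2{\cal N}-{\cal Q}\right],\qquad
{\cal N}=\int_0^\infty dy\,\beta^2\left(|\delta\Phi|^2+6\chi^2\right),\label{SS}
\end{gather}
where squares of Fourier amplitudes mean absolute squares. With $\delta\phi=\xi\phi'$ and $\delta a=\xi a'+\alpha$,
\begin{align}
{\cal Q}=\int_0^\infty dy\,\beta^4\bigg\{&\left[s(\xi'-n)-\frac{8wj}{s}\alpha\right]^2+\frac1Z\left[\alpha'+4w\alpha+Zj(\xi'-n)\right]^2\nonumber\\
&+{\cal D}\,\frac{\alpha^2}{Z}\bigg\}+(\Lambda-2W)_2\Big|_{y=0}.\label{Q}
\end{align}
The $\zeta$ term is the conformal part of the 4D Einstein action $\frac12M_4^2\int\sqrt{-g}R$, and it belongs to the massless graviton. Every other scalar mode has norm ${\cal N}$ and squared mass $m_4^2={\cal Q}/{\cal N}$.

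No boundary condition has to be chosen at $y=\infty$. The coefficients inside the braces are bounded when written in terms of $\delta\phi$, $\alpha/\sqrt Z$ and $\chi$. In the conformal distance $\int dy/\beta$, which is infinite, the mode equations thus tend to free ones. A mode with $m_4^2\notin[0,\infty)$ either grows or decays exponentially in this distance. Only a decaying mode has finite norm, and it gives no surface term.

\medskip
\noindent{\bf (v) There is no ghost, no tachyon and no massless scalar.}

\medskip
The norm ${\cal N}$ is positive, and ${\cal Q}\ge0$ by Eqs.~(\ref{B}) and (\ref{crit}). It remains to exclude ${\cal Q}=0$. In that case $\alpha=0$, $\xi(0)=0$ and $\xi'=-2\chi$, and Eq.~(\ref{constraint}) reads
\[
(\beta^2\chi)'=-\tfrac13\beta^2\sigma^2\xi .
\]
If $\chi(0)=0$, the mode vanishes identically. Otherwise normalize it so that $\chi(0)=1$. As long as $\chi>0$, $\xi$ is negative and $\beta^2\chi$ increases. Hence $\chi\ge\beta^{-2}$ for all $y$, and ${\cal N}=\infty$. This proves (v).

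\medskip
\noindent{\bf (vi) Gravity on the brane is Einstein gravity at long distances.}

\medskip
A conserved brane source $\tau_{\mu\nu}$ with trace $\tau$ couples as $\frac12t_{\mu\nu}\tau^{\mu\nu}+(\zeta+\chi)\tau$ at $y=0$. Exchange of the tensor zero mode gives $(\tau_{\mu\nu}\tau^{\mu\nu}-\frac13\tau^2)/(2M_4^2q^2)$, and exchange of $\zeta$ gives $-\tau^2/(12M_4^2q^2)$. The total is
\begin{equation}
\frac{\tau_{\mu\nu}\tau^{\mu\nu}-\frac12\tau^2}{2M_4^2q^2}+G_T(q^2)\left(\tau_{\mu\nu}\tau^{\mu\nu}-\tfrac13\tau^2\right)+G_S(q^2)\,\tau^2,
\end{equation}
where $G_{T,S}=\int d\rho_{T,S}(m_4^2)/(q^2+m_4^2)$ are the KK contributions. The measures $\rho_{T,S}$ are positive and are supported in $m_4^2\geq0$. They have no atom at zero, since the tensor zero mode has been separated and there is no scalar zero mode.

Both functions are finite for $q^2>0$. For $G_T$ this holds because the boundary value of $t_{\mu\nu}$ is bounded by the $L^2$ norms of $t_{\mu\nu}$ and $t'_{\mu\nu}$ near the brane. For $G_S$, Eq.~(\ref{constraint}) gives
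\[
\chi(0)=\frac13\int_0^\infty\beta^2\,\Phi'\cdot\delta\Phi\,dy,\qquad
\chi(0)^2\le\frac{\cal N}{9}\int_0^\infty\beta^2\sigma^2dy .
\]
By dominated convergence, $q^2G_{T,S}\to0$ as $q^2\to0^+$. Only the Einstein term survives, which proves (vi).

\medskip
Finally, we show that each solution (\ref{exact}) with $\cosh c>2$ persists under small independent changes of $\kappa$, $\gamma$ and the bulk functions in the class (\ref{class}). Continue the stable surface along the flow to the brane. By the implicit function theorem, it suffices to exclude a nonzero tangent vector to this surface with $\delta\phi'=\delta j=0$ at $y=0$.

Such a vector defines an $x$-independent solution of the linearized bulk equations with $n=0$. For it $\delta\phi/\phi$, $\delta j/j$ and $\psi$ are bounded. We choose the free constant in $\delta a$ so that $\delta a=O(Zj)$ at large $y$. Then ${\cal C}\to0$, and all surface terms at infinity vanish.

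For $x$-independent fields the quadratic Lagrangian is $12\int\beta^4{\cal C}^2dy-{\cal Q}$. The $\psi$ equation is $(\beta^4{\cal C})'=0$, so ${\cal C}=0$. At $y=0$ this is the linearization of the last condition in Eq.~(\ref{bc}). The perturbation thus obeys all the equations and boundary conditions, so the quadratic Lagrangian vanishes on it and ${\cal Q}=0$. Eq.~(\ref{B}) then gives $\delta\phi(0)=0$, so the tangent vector is zero.

The strict inequalities (\ref{crit}), which also hold at the fixed point, persist as well. Hence (i)--(vi) hold in an open neighborhood of each of these explicit solutions.

\section{A frozen Goldstone boson?}

Ref.~\cite{kim} ends by asking how a Goldstone boson could acquire the term $1/H^2$. Take $Z=\phi^4$ and a quadratic $V$ in Eq.~(\ref{action}), and drop $(\partial\phi)^2$. Eliminating $\phi$ gives $\phi^2=-12m^2/H^2$ and the Lagrangian $3m^4/H^2$. So the $1/H^2$ model is a truncation of ours. That value of $\phi$ is a maximum of $V-\frac12Zj^2$, in line with the instability found in Ref.~\cite{fnz}. The truncation has $v=m^2/2$, whereas our solutions have $v\to0$. The distinction parallels that between the leading and subleading axion flows of Ref.~\cite{hknw}.

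The no-go theorems of Refs.~\cite{csaki,fkl} concern one bulk matter field and do not apply here. Weinberg's argument \cite{weinberg} would require the energy to be stationary under a constant shift of $a$. But this mode has the norm
\begin{equation}
F^2=2\int_0^\infty\frac{\beta^2}{Z}\,dy=\infty,
\end{equation}
so it is not a 4D field. The Goldstone boson is frozen on the slope $\kappa$, and $a_\infty$ is an integration constant, like $c$ in Eq.~(\ref{kkl}). If a more fundamental theory fixed $a_\infty$, as assumed in Ref.~\cite{hknw}, the fine-tuning would return.

The zero of $Z$ is an assumption on the bulk action. It cannot be dropped, because bounded curvature requires $Z\le{\rm const}\cdot\beta^8$. For $a$ it is a pole of the kinetic function, which survives the addition of regular terms, and the bulk symmetry $\phi\to-\phi$ keeps it at the minimum of $V$. However, the curvature of field space grows as $\phi^{-2}$. We have no control of bulk loops at large $y$, and we have not examined nonperturbative stability.

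Like the flat solution of Ref.~\cite{kim}, ours is static. We have not shown that the universe returns to it after a phase transition. An estimate suggests that it may do so from positive vacuum energy. On an inflating brane the horizon cuts off the integral above, giving $F^2\propto\lambda^{1-p\omega/(2k)}$. The field $a$ should then roll down and stall as $\lambda\to0$, as in the mechanism of Mukohyama and Randall \cite{mr}. Establishing this requires the time-dependent 5D solution, which we leave open.

\end{document}
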